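\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{krv}{Theorem KRV}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rk}{\le_{\mathrm{RK}}}
\newcommand{\MA}{\mathrm{MA}}
\DeclareMathOperator{\cf}{cf}

\title{A short proof of the lower bound theorem for P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuzeljevic, Raghavan and Verner proved that, under $\MA_\kappa$, any $\kappa$ many P-points lying Rudin--Keisler below one $P_\cc$-point have a common lower bound. We give a half-page proof, in ZFC, of a stronger statement: any fewer than $\bb$ ultrafilters below one P-point have a common lower bound. The lower bound is obtained by collapsing the intervals of a single partition of $\omega$. The same argument proves their theorem on intersections of models of arithmetic, and it determines the least size of a family below a given P-point that has no lower bound.
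\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation}
An \emph{ultrafilter} is a nonprincipal ultrafilter on $\omega$. For $f\in\omega^\omega$ put $f(\U)=\{X\subseteq\omega:f^{-1}[X]\in\U\}$. We write $\V\rk\U$, and say that $\V$ is \emph{below} $\U$, if $\V=f(\U)$ for some $f$. Functions that agree on a set in $\U$ give the same image of $\U$. If $f$ is finite-to-one, then $f(\U)$ is nonprincipal.

Write $A\subseteq^*B$ if $A\setminus B$ is finite. An ultrafilter $\U$ is a \emph{$P_\lambda$-point} if for any fewer than $\lambda$ sets $X_j\in\U$ there is $A\in\U$ with $A\subseteq^*X_j$ for all $j$. A \emph{P-point} is a $P_{\aleph_1}$-point. As usual, $\cc=2^{\aleph_0}$.

The bounding number $\bb$ is the least size of a subset of $\omega^\omega$ that is not eventually dominated by a single function. Write $s\le_\U g$ if $\{n:s(n)\le g(n)\}\in\U$. Let $\cf(\U)$ be the least size of a subset of $\omega^\omega$ with no $\le_\U$-upper bound; this is the cofinality of the ultrapower $\omega^\omega/\U$. Since $\U$ contains all cofinite sets,
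\[
\bb\le\cf(\U).
\]

\subsection*{Previous results}
Blass \cite[Theorem 5]{B73} proved in ZFC that countably many P-points below one P-point have a common lower bound. He derived this from his theorem on intersections of countably many cofinal models of arithmetic \cite[Theorem 3]{B72}, whose extension to larger families he left open. Kuzeljevic, Raghavan and Verner extended both theorems under Martin's Axiom. Their main result is the following. (We use the numbering of the arXiv version. See \cite{KR} for a survey of the area.)

\begin{krv}[{\cite[Theorem 20]{KRV}}]
Assume $\MA_\alpha$. Let $\U_i$ $(i<\alpha)$ be P-points such that $\U_0$ is a $P_\cc$-point and $\U_i\rk\U_0$ for all $i<\alpha$. Then some P-point, indeed some $P_\cc$-point, is below every $\U_i$.
\end{krv}

The proof in \cite{KRV} is the only earlier one I know. It passes to models of arithmetic and builds a decreasing chain of models by transfinite recursion, using \cite{B72} at successor steps. A limit step has three parts. The $P_\cc$-property is used to make a family of finite-to-one maps coherent. A tree construction and K\"onig's lemma then give finite sets closed under the fibres of finitely many of these maps. Finally, Martin's Axiom is applied to a ccc poset built from those sets.

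\subsection*{What is new}
We give a direct proof of the following stronger theorem.

\begin{theorem}[ZFC]\label{main}
Let $\U$ be a P-point, and let $\U_i$ $(i\in I)$ be ultrafilters below $\U$. Suppose that $|I|<\bb$, or just that $|I|<\cf(\U)$. Then there is a finite-to-one $h\in\omega^\omega$ such that $h(\U)\rk\U_i$ for all $i\in I$.
\end{theorem}

The proof treats all the $\U_i$ at once. It uses none of the steps listed above, and it does not use Blass's countable case. The upper bound need only be a P-point. In the deduction of Theorem KRV, Martin's Axiom enters only through the textbook implication $\MA_\kappa\Rightarrow\kappa<\bb$.

Section~\ref{sec:proof} proves Theorem~\ref{main} and Theorem KRV from the definitions. The other two sections are supplements. Section~\ref{sec:models} strengthens the model-theoretic theorem of \cite{KRV} in the same way. Section~\ref{sec:sharp} shows that the bound $\cf(\U)$ is optimal unless there is a least ultrafilter below $\U$.

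The one tool is a partition of $\omega$ into long intervals (Lemma~\ref{intervals}). This is a standard device from Blass's work on cofinal submodels and near coherence of filters; see \cite{B86} and, for this particular partition, \cite[proof of Theorem 9]{BM}. Our contribution is the observation that it can replace the whole construction of \cite{KRV}.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{intervals}
For every $g\in\omega^\omega$ there is a nondecreasing finite-to-one surjection $h:\omega\to\omega$ such that
\begin{equation}\label{key}
n\le m\le g(n)\quad\Longrightarrow\quad h(m)\in\{h(n),\,h(n)+1\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $0=t_0<t_1<\cdots$ so that $g(n)<t_{k+1}$ whenever $n<t_k$. Let $h$ take the value $k$ on $[t_k,t_{k+1})$. If $h(n)=k$ and $n\le m\le g(n)$, then $t_k\le m<t_{k+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
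Write $\U_i=f_i(\U)$. As $\U_i$ is nonprincipal, the complement of each fibre of $f_i$ is in $\U$. As $\U$ is a P-point, some $A_i\in\U$ therefore meets each fibre of $f_i$ in a finite set. Put
\[
r_i(y)=\max\{n\in A_i:f_i(n)=y\},\qquad\text{where }\max\emptyset=0.
\]
Then $n\le r_i(f_i(n))$ for all $n\in A_i$. Since $|I|<\cf(\U)$, the functions $r_i\circ f_i$ have a common $\le_\U$-upper bound $g$. Let $h$ be given by Lemma~\ref{intervals} for this $g$.

Fix $i\in I$. On a set in $\U$ we have
\[
n\le r_i(f_i(n))\le g(n).
\]
By \eqref{key}, the difference $h(r_i(f_i(n)))-h(n)$ takes only the values $0$ and $1$ on that set. So it has a constant value $\varepsilon_i$ on a set in $\U$. Define
\[
e_i(y)=\max\{h(r_i(y))-\varepsilon_i,\,0\}.
\]
Then $h=e_i\circ f_i$ on a set in $\U$, and hence $h(\U)=e_i(\U_i)\rk\U_i$.
\end{proof}

To obtain Theorem KRV we need two standard facts. We include their usual proofs for completeness.

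\medskip
\noindent\textbf{Fact A.} \emph{An ultrafilter below a $P_\lambda$-point is a $P_\lambda$-point.}

\begin{proof}
Let $\U$ be a $P_\lambda$-point. Given fewer than $\lambda$ sets $X_j\in f(\U)$, choose $A\in\U$ with $A\subseteq^*f^{-1}[X_j]$ for all $j$. Then $f[A]\in f(\U)$ and $f[A]\subseteq^*X_j$ for all $j$.
\end{proof}

\noindent\textbf{Fact B.} \emph{$\MA_\alpha$ implies $|\alpha|<\bb$.}

\begin{proof}
We may assume that $\alpha$ is infinite. Given $s_i\in\omega^\omega$ $(i<\alpha)$, use Hechler's poset of pairs $(\sigma,F)$ with $\sigma\in\omega^{<\omega}$ and $F\subseteq\alpha$ finite. Here $(\tau,F')$ extends $(\sigma,F)$ if $\tau\supseteq\sigma$, $F'\supseteq F$, and $\tau(n)\ge s_i(n)$ whenever $i\in F$ and $|\sigma|\le n<|\tau|$. Conditions with the same $\sigma$ are compatible, so the poset is ccc. Take a filter meeting the dense sets $\{(\sigma,F):i\in F\}$ for $i<\alpha$ and $\{(\sigma,F):|\sigma|>n\}$ for $n<\omega$. The union of its first coordinates eventually dominates every $s_i$.
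\end{proof}

\begin{proof}[Proof of Theorem KRV]
By Fact B, Theorem~\ref{main} applies with $\U=\U_0$ and $I=\alpha$. The resulting lower bound $h(\U_0)$ is a $P_\cc$-point by Fact A.
\end{proof}

In the same way, Corollaries 21 and 22 of \cite{KRV}, stated there under $\MA$, follow from $\bb=\cc$. More generally, in ZFC every $\rk$-decreasing sequence of P-points of length less than $\bb$ has a P-point as a lower bound.

\section{Intersections of models of arithmetic}\label{sec:models}

Let $N$ be the structure on $\omega$ with all relations and functions, and let $M$ be an elementary extension of $N$. We use the same symbol for a function on $\omega$ and its interpretation in $M$. An element $a\in M$ generates the \emph{principal} submodel $N[a]=\{f(a):f\in\omega^\omega\}$. If $a$ is nonstandard, it also determines the ultrafilter $\U_a=\{X\subseteq\omega:M\models X(a)\}$. Two submodels are \emph{cofinal with each other} if every element of either one is $\le$ some element of the other.

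Theorem 19 of \cite{KRV} obtains the following conclusion assuming that $\MA_{|I|}$ holds and that $\U_a$ is a $P_\cc$-point. By Fact B, it is a special case.

\begin{theorem}[ZFC]\label{models}
Let $a\in M$ be nonstandard, and let $M_i$ $(i\in I)$ be submodels of $M$, each cofinal with $N[a]$. Suppose that $|I|<\bb$, or just that $|I|<\cf(\U_a)$. Then $N[a]\cap\bigcap_{i\in I}M_i$ contains a principal submodel cofinal with $N[a]$, and hence with every $M_i$.
\end{theorem}

\begin{proof}
By cofinality, choose $b_i\in M_i$ and $s_i\in\omega^\omega$ with $a\le b_i\le s_i(a)$. Let $g$ be a common $\le_{\U_a}$-upper bound of the $s_i$. Then $a\le b_i\le g(a)$ for all $i$. Take $h$ from Lemma~\ref{intervals} and put $c=h(a)$. By elementarity \eqref{key} holds in $M$, so $c$ is $h(b_i)$ or $h(b_i)-1$. In either case $c\in M_i$. Thus $N[c]\subseteq N[a]\cap\bigcap_iM_i$.

For $f\in\omega^\omega$ let $f'(k)=\max\{f(n):h(n)=k\}$. Then $f(a)\le f'(c)$. So $N[c]$ is cofinal with $N[a]$.
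\end{proof}

\section{Optimality}\label{sec:sharp}

An ultrafilter $\W$ is \emph{minimal} if $\V\rk\W$ implies $\W\rk\V$. It is classical that $\W$ is minimal if and only if it is \emph{selective}, meaning that every $f\in\omega^\omega$ is constant or one-to-one on a set in $\W$; see \cite[Section 3]{KR}. This equivalence is used only in part (c) below.

\begin{theorem}[ZFC]\label{sharp}
Let $\U$ be a P-point.
\begin{enumerate}
\item[(a)] If a minimal ultrafilter is below $\U$, then it is below every ultrafilter that is below $\U$.
\item[(b)] If no minimal ultrafilter is below $\U$, then the least size of a family of ultrafilters below $\U$ with no lower bound is exactly $\cf(\U)$.
\item[(c)] If $\U$ is a $P_{\bb^+}$-point, then \textup{(b)} applies and $\cf(\U)=\bb$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\W,\V\rk\U$ with $\W$ minimal. By Theorem~\ref{main} they have a common lower bound $\mathcal Z$. By minimality, $\W\rk\mathcal Z\rk\V$.

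\smallskip
(b) By Theorem~\ref{main}, families of size less than $\cf(\U)$ have lower bounds. For each $g\in\omega^\omega$ fix a function $h_g$ as in Lemma~\ref{intervals}. The proof of Theorem~\ref{main} shows that for each $\V\rk\U$ there is a function $s$ (called $r_i\circ f_i$ there) such that $h_g(\U)\rk\V$ whenever $s\le_\U g$.

Let $C\subseteq\omega^\omega$ have size $\cf(\U)$ and no $\le_\U$-upper bound. Since $\le_\U$ is total, every $s$ satisfies $s\le_\U g$ for some $g\in C$. A lower bound of $\{h_g(\U):g\in C\}$ would therefore be below every $\V\rk\U$. It would thus be a minimal ultrafilter below $\U$, and there is none.

\smallskip
(c) Fix a family $C$ of $\bb$ nondecreasing functions that is not eventually dominated by a single function. For infinite $A\subseteq\omega$, let $\nu_A(n)$ be the least element of $A$ greater than $n$.

We first show that if $\W$ is any $P_{\bb^+}$-point, then $C$ has no $\le_\W$-upper bound. This step is due to Nyikos; see \cite[Proposition 5]{BM}. Suppose that $f$ is such a bound, and choose $A\in\W$ with $A\subseteq^*\{n:g(n)\le f(n)\}$ for all $g\in C$. Then each $g\in C$ satisfies
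\[
g(n)\le g(\nu_A(n))\le f(\nu_A(n))
\]
for all large $n$, contrary to the choice of $C$. Taking $\W=\U$ gives $\cf(\U)=\bb$.

Now suppose that $\W\rk\U$ is minimal, hence selective. By Fact A it is a $P_{\bb^+}$-point. For $g\in C$ choose $B_g\in\W$ on which $h_g$ is one-to-one and has constant parity. If $n<m$ are in $B_g$, then $h_g(m)\ge h_g(n)+2$, so $g(n)<m$ by \eqref{key}. Choose $A\in\W$ with $A\subseteq^*B_g$ for all $g\in C$. Then each $g\in C$ satisfies $g(n)<\nu_A(n)$ for all large $n\in A$. So $\nu_A$ is a $\le_\W$-upper bound of $C$, contradicting the previous paragraph.
\end{proof}

This identifies the exact hypothesis needed in Theorem KRV. Let $\U$ be a $P_\cc$-point and let $\kappa<\cc$ be a cardinal. Then \emph{every family of at most $\kappa$ ultrafilters below $\U$ has a lower bound if and only if $\kappa<\bb$.} Indeed, if $\kappa<\bb$, then Theorem~\ref{main} applies. If $\bb\le\kappa<\cc$, then $\U$ is a $P_{\bb^+}$-point and Theorem~\ref{sharp}(c) applies.

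\end{document}
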